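\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Kh}{\widehat K}
\newcommand{\Zb}{\overline Z}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Exit from convex sets under discrete observations]{Exit from convex sets for multidimensional L\'evy processes under continuous, Poisson and equidistant observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exit of a L\'evy process in $\R^d$ from a convex set when the process is seen only at the epochs of a fast renewal process, such as a Poisson process or a regular grid. For every L\'evy process of unbounded variation, the first-order effect of the discrete observations is shown to be an explicit integral over the boundary, which may be flat or curved. No scaling limit, symmetry or transition density is assumed. In particular, Poisson observation amounts, to first order, to continuous observation of a larger set, obtained by adding the mean convex hull of the path between two observations. Under mild regularity this holds for each fixed starting point. For stable and normal inverse Gaussian processes we obtain counterparts of the boundary correction known for diffusions.
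\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a L\'evy process in $\R^d$ with paths of unbounded variation, L\'evy measure $\nu$, Gaussian covariance $\Sigma$ and exponent $\Psi$, so that $\e e^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$. It is observed at the epochs
\[T_0=0,\qquad T_i=h(\zeta_1+\dots+\zeta_i),\]
where the $\zeta_i$ are independent copies of a variable $\zeta>0$ with $\e\zeta=1$ and $\e\zeta^2<\infty$, and are independent of $X$. Exponential $\zeta$ gives Poisson observation at rate $1/h$, and $\zeta=1$ gives the regular grid. The end points of the time interval under consideration always count as observed. For a compact convex set $D$ with non-empty interior and a bounded continuous function $f$ put
\begin{align*}
v(D)&=\int\e_x\big[f(X_0,X_1);\,X_t\in D\text{ for all }t\in[0,1]\big]\D x,\\
\widehat v(D)&=\int\e_x\big[f(X_0,X_1);\,X_t\in D\text{ for all observed }t\in[0,1]\big]\D x,
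\end{align*}
where $\e_x$ refers to the process started at $x$. Our aim is to relate these two quantities as $h\downarrow0$. They cover survival probabilities of several lines of business and prices of multi-asset barrier options. In the Poisson case, $\widehat v$ is also the transform at $1/h$ of the time spent outside $D$, for paths with both ends in $D$.

For a half-line and Poisson observation there is an exact answer. Albrecher and Ivanovs~\cite{AI} showed that the observations act as an independent shift of the starting point by a Wiener--Hopf factor. Already for an interval their identity involves a non-standard passage time. For the regular grid, Broadie, Glasserman and Kou~\cite{BGK} found that a Brownian barrier should be moved by $0.5826\,\sigma\sqrt h$. This was extended to jump diffusions on the line in~\cite{DL}, and to diffusions in smooth domains by Gobet and Menozzi~\cite{GM}. Bisewski and Ivanovs~\cite{BI} treated a single barrier for real L\'evy processes having a stable small-time limit of index $\alpha>1$.

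We show in Theorem~\ref{thm} that, with no further assumption on $X$,
\[\widehat v(D)-v(D)=\int_{\partial D}\delta_h(n(z))\,\Gamma(z)\,S(\D z)+\text{lower order terms}.\]
Here $n$ is the outer unit normal and $S$ the surface measure. The shift $\delta_h$ is explicit, and $\Gamma$ does not depend on the observations. The set $D$ may be a polytope or have a curved boundary. For Poisson observation the formula says that
\[\widehat v(D)\approx v(D+\U_h),\qquad \U_h=\e\operatorname{conv}\{X_t:t\le T_1\},\]
so the shift of~\cite{AI} persists, to first order, in every dimension.

\subsection{Overview and organization}
We begin with a single direction and then pass to curved boundaries. Let $\Delta(\theta)$ be the amount by which the observations miss the supremum of $\theta\cdot X$. In~\cite{DL,BI} the normalized error is uniformly integrable and asymptotically independent of the path, see also~\cite{AGP,Iv}. In general no such integrability is available, because the mean of $\Delta(\theta)$ may come from rare spikes between two observations. We therefore study the law of the path \emph{weighted} by $\Delta(\theta)$.

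Section~\ref{sec:one} shows that this weighted law converges to the original one. Curvature causes a further difficulty, since two distant points of the path may be almost equally extreme. Section~\ref{sec:cap} rules this out under the weighted law, on average over the directions, and is the main step. Section~\ref{sec:convex} contains the results on exit from convex sets. Section~\ref{sec:stable} evaluates the shift for the usual models and recovers the known constants.

\subsection{Preliminaries}
Throughout, $C$ denotes constants not depending on $h$, and $\theta$ is a unit vector unless stated otherwise. We write $H_A(\theta)=\sup_{x\in A}\theta\cdot x$, and
\[Z=\theta\cdot X,\qquad \Zb_t=\sup_{s\le t}Z_s.\]
Assume for now that $\e|X_1|<\infty$; Remark~\ref{rem:moment} removes this condition.

The intervals $[T_i,T_{i+1})$ are called \emph{gaps}. An interval of length $hr$ contains on average at most $C(1+r)$ epochs. Since $\e\zeta^2<\infty$, it follows that
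\begin{equation}\label{gap}\e[\text{length of the gap containing }u]\le Ch,\qquad u\ge0.\end{equation}
In particular the mean age $a(t)=\e[t-\max\{T_i:T_i\le t\}]$ is at most $t\wedge Ch$.

As $X_t/t$ is a reversed martingale, the functions $m_\theta(t)=\e Z_t^+/t$ and $\e|X_t|/t$ are non-increasing. Define
\begin{equation}\label{delta}\delta_h(\theta)=-\int_0^\infty a(t)\,\D m_\theta(t),\qquad \rho=\rho_h=\int_0^h\e|X_t|\frac{\D t}t.\end{equation}
Then $0\le\delta_h(\theta)\le\int_0^{Ch}m_\theta(t)\D t\le C\rho$. As $t\downarrow0$, $\e|X_t|/t$ tends to the mean variation of $X$ on $[0,1]$, and hence $h=o(\rho)$. Note also that $\e(Z_t+y)^++t|\e Z_1|$ is non-decreasing in $t$. So $t\mapsto\e(Z_t+y)^+$ has bounded variation on $[0,1]$, uniformly in $y$.

We use the classical formulas of Kac and Spitzer, see~\cite{Sp} and~\cite[Ch.~VI]{Be}. Firstly,
\begin{equation}\label{kac}\e\Zb_t=\int_0^tm_\theta(s)\D s,\qquad \e\max_{0\le i\le n}S_i=\sum_{i=1}^n\frac{\e S_i^+}{i},\end{equation}
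where $S_i$ are partial sums of exchangeable variables. Secondly, let $e_q$ be an independent exponential time of rate $q$, and let $g_{\beta,\gamma}(x)=1-e^{-\beta x^+-\gamma x^-}$ for $\beta,\gamma\ge0$. Then
\begin{equation}\label{WH}\e e^{-\beta\Zb_{e_q}-\gamma(\Zb_{e_q}-Z_{e_q})}=\exp\Big(-\int_0^\infty e^{-qt}\,\frac{\e g_{\beta,\gamma}(Z_t)}t\,\D t\Big).\end{equation}
The same formula holds for the walk $(Z_{T_i}:T_i\le e_q)$ with $\D t/t$ replaced by $\sum_i\p(T_i\in\D t)/i$. This amounts to replacing $\D t$ by $\D t-\D a(t)$, because
\[\sum_i\e[T_i/i;T_i\le t]=\sum_i\e[T_i-T_{i-1};T_i\le t]=t-a(t).\]

Call $\theta$ \emph{rough} if $Z$ has unbounded variation. The other directions lie in a proper subspace. For rough $\theta$, the law of $Z_t$ has no atoms and $0$ is regular for both half-lines~\cite[Ch.~VI]{Be}. Consequently, on a given interval the supremum of $Z$ is a.s.\ attained at a unique time $G$. This time is interior, and it is not a jump time of $X$ (use regularity after each jump and, by time reversal, before it). Moreover, $\sup Z-\inf Z$ has no atoms, as one sees by isolating the increment over a rational interval between the two extremal times.

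\section{One-sided exit}\label{sec:one}
In this section and the next we assume that $X$ has bounded jumps.

\subsection{The mean error}
For an interval $I=[s,t]$, let $K$ be the closure of $\{X_u-X_s:u\in I\}$ and $\Kh$ its observed part. Put
\[\Delta(I)=H_K(\theta)-H_{\Kh}(\theta),\]
and let $\Delta^*\ge\Delta(I)$ be the Hausdorff distance between $K$ and $\Kh$. For $u\in I$, let $O_u$ be the oscillation of $X$ over the part of the gap containing $u$ that lies in $I$.

\begin{lemma}\label{lem:basic}
The following bounds hold uniformly in $\theta$ and $u$.
\begin{enumerate}
\item[(a)] $\e\Delta(I)+\e O_u\le C\rho$, where $C$ depends only on $d$ and the law of $\zeta$.
\item[(b)] $\e O_u^2\le Ch$ and $\p(\Delta^*>r)\le Chr^{-4}$, where $C$ grows polynomially in $|I|$.
\item[(c)] If $\theta$ is rough and $\sigma\ge s$ is a stopping time of $X$, then
\[\e[\Delta(I);\sigma\le G]\le C\rho\,\p(\sigma\le t).\]
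The same holds with time reversed.
\item[(d)] If $F$ is a path functional that is Lipschitz in the uniform norm, then for each $\kappa>0$
\[\e[O_u;F(X)\le\kappa]\le C\rho\,\p(F(X)\le2\kappa)+O(h).\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply \eqref{kac} to the coordinates of $\pm X$. The bound for $O_u$ then follows from \eqref{gap} and the concavity of $h\mapsto\rho_h$.

Let $I'$ run from the first to the last epoch $T_i$ in $I$, so that $\Delta(I)\le\Delta(I')+O_s+O_t$. Given their number, the gaps in $I'$ are exchangeable. Count time and epochs from the start of $I'$. By \eqref{kac} the mean observed maximum is
\[\e\sum_iT_im_\theta(T_i)/i=\e\sum_i(T_i-T_{i-1})m_\theta(T_i).\]
Writing $A_u$ for the age at time $u$, we obtain
\begin{equation}\label{age}\e\Delta(I')=-\e\int_0^{|I'|}A_u\,\D m_\theta(u)\le\delta_h(\theta).\end{equation}

(b) The first bound follows from Doob's inequality and \eqref{gap}. If $\Delta^*>r$, then $X$ makes two successive moves of size $r$ within one gap. For a gap of length $l$ this has probability at most $(Cl/r^2)^2$. By \eqref{gap}, the squared lengths of the gaps, cut to $I$, have a sum of mean at most $Ch|I|$.

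(c) On $\{\sigma\le G\}$ we have $\Delta(I)\le\Delta([\sigma,t])+O_\sigma$, with $O_\sigma$ taken in $[\sigma,t]$. Now use the strong Markov property and (a).

(d) Resample the increments of $X$ in the gap containing $u$. The new path has the law of $X$ and is independent of $O_u$. By (b), the value of $F$ changes by more than $\kappa$ only on an event of probability $O(h)$, and this event contributes $O(h)$ to $\e O_u$.
\end{proof}

Two consequences of (a) and (b) will be used without further comment. An event of probability $O(h)$ contributes $O(h)$ to the means of $\Delta(I)$ and $O_u$. Also, $\e\Delta(I)^2=o(\rho)$ uniformly in $\theta$.

If $\theta$ is not rough, then $m_{\pm\theta}$ are bounded, so $\e\Delta(I)$ and $\delta_h(\theta)$ are $O(h)$. For the rest of this section we fix a rough $\theta$ and write $\delta=\delta_h(\theta)$.

\begin{lemma}\label{lem:mean}
For each $\ep>0$ it holds that $\e\Delta(I)=\delta+o(\rho)$, uniformly over $I\subset[0,1]$ with $|I|\ge\ep$.
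\end{lemma}
\begin{proof}
Passing from $I'$ to $I$ adds a piece at each end. The left piece changes the supremum and the observed maximum by at most $O_s$, and it does so only if
\[\sup_IZ-Z_s\le\Delta(I')+2O_s+O_t.\]
The right-hand side exceeds $\kappa$ with probability $O(h)$. By Lemma~\ref{lem:basic}(d) the mean change is at most $C\rho\,\p(\Zb_\ep\le2\kappa)+O(h)$. As $\kappa$ is arbitrary, it is $o(\rho)$. The right piece is treated in the same way.

Finally, $\p(|I'|<\ep/2)=O(h)$. Hence the two sides of the inequality in \eqref{age} differ by at most $Ch\,m_\theta(\ep/2)+Ch\int_0^{\ep/2}m_\theta(u)\D u=O(h)$.
\end{proof}

For the regular grid, \eqref{age} is the familiar expression of the mean error as the error of a Riemann sum, see e.g.~\cite{AGP}.

\subsection{Weighting by the error}
For an interval $W$, let $Y_W$ and $Y'_W$ be the heights of $\sup_WZ$ above the values of $Z$ at the left and the right end of $W$.

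\begin{lemma}\label{lem:laplace}
Let $u\ge0$, $q,\beta,\gamma>0$ and $W=[u,u+e_q]$. Then
\[\e\big[\Delta(W)e^{-\beta Y_W-\gamma Y'_W}\big]=\delta\,\e e^{-\beta Y_W-\gamma Y'_W}+o(\rho).\]
\end{lemma}
\begin{proof}
For a function $g$ with $g(0)=0$ put
\[c_g(t)=\e g(Z_t)/t,\qquad R(g)=-\int_0^1a(t)\,\D c_g(t).\]
Since $a\le Ch$, we have $R(x^+)=\delta+O(h)$. For the same reason, adding a function of bounded variation on $[0,1]$ to $c_g$ changes $R(g)$ by $O(h)$.

Call $g$ smooth if it is $C^2$, $g''$ is locally Lipschitz, and its first three derivatives grow at most exponentially. For such $g$, the function $\e g(Z_t)$ has derivative $\e\mathcal Lg(Z_t)=\mathcal Lg(0)+O(\sqrt t)$, where $\mathcal L$ is the generator of $Z$. Hence $c_g'(t)=O(t^{-1/2})$ and $R(g)=O(h)$.

Next take $g(x)=x^+e^{\kappa x}$ with $\kappa\in\R$. By an Esscher transform, $c_g(t)=e^{ct}\widetilde m(t)$ with $\widetilde m$ non-increasing. The function $(e^{ct}-1)\widetilde m(t)$ has bounded variation, so $R(g)\ge-C_\kappa h$. Since $g-x^+-\kappa(x^+)^2$ is smooth,
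\[\delta+\kappa R((x^+)^2)\ge-C_\kappa h.\]
Taking $|\kappa|$ large, with both signs, gives $R((x^+)^2)=o(\rho)$.

Now $g_{\beta,\gamma}$ is the sum of $(\beta+\gamma)x^+$, a multiple of $(x^+)^2$, and a smooth function of polynomial growth. Integration by parts yields
\begin{equation}\label{defect}\int_0^\infty e^{-qt}\,\frac{\e g_{\beta,\gamma}(Z_t)}t\,\D a(t)=R(g_{\beta,\gamma})+O(h)=(\beta+\gamma)\delta+o(\rho).\end{equation}

Let $u=0$. Extend $\phi(y,y')=e^{-\beta y-\gamma y'}$ from the positive quadrant to a function in $C_b^2(\R^2)$. Let $T_N$ be the last epoch before $e_q$, and let $\widehat M=\max_{i\le N}Z_{T_i}$. By \eqref{WH}, its discrete version and \eqref{defect},
\[\e\phi(\widehat M,\widehat M-Z_{T_N})=\big(1+(\beta+\gamma)\delta+o(\rho)\big)\,\e\phi(Y_W,Y'_W).\]
Replacing $Z_{T_N}$ by $Z_{e_q}$ costs $O(h)$, by Dynkin's formula and \eqref{gap}. Including $Z_{e_q}$ in the maximum costs $o(\rho)$, as in the proof of Lemma~\ref{lem:mean}. The left-hand side then becomes $\e\phi(Y_W-\Delta(W),Y'_W-\Delta(W))$, and a Taylor expansion gives the claim.

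For $u>0$, remove the first incomplete gap as in Lemma~\ref{lem:mean} and use the lack of memory of $e_q$.
\end{proof}

To an interval $[s,t]$ we attach the triple $V=(G,K,X_t-X_s)$. Compact sets are given the Hausdorff metric.

\begin{prop}\label{prop:mix}
Let $I_h\subset[0,1]$ converge to an interval $I$ of positive length, and let $V_h,V$ be the corresponding triples. For bounded continuous $\Phi$ it holds that
\[\e[\Delta(I_h)\Phi(V_h)]=\delta\,\e\Phi(V)+o(\rho).\]
For bounded upper (lower) semicontinuous $\Phi$ this holds with $\le$ (with $\ge$).
\end{prop}
\begin{proof}
By passing to subsequences we may assume that $\delta/\rho$ converges. By Lemma~\ref{lem:mean} we may assume that the limit is positive. Then the measure $\mathbb Q_h=\delta^{-1}\Delta(I_h)\,\p$ has total mass tending to $1$. So it suffices to prove that $\liminf\int\Phi(V_h)\D\mathbb Q_h\ge\e\Phi(V)$ for bounded Lipschitz $\Phi\ge0$.

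\emph{Outside a small window.} Choose a continuous $\chi\ge0$ with support in $(0,\ep)$ and $\int l\chi(l)\D l=1$. Give the window $W=[u,u+l]$ the weight $\chi(l)\D l\,\D u$. The windows containing a given point then have total weight one.

Suppose that $W\subset I_h$, and that $\sup_WZ$ exceeds the supremum of $Z$ on the rest of $I_h$, including the ends of $W$, by more than $\Delta(W)$. Then $G\in W$ and $\Delta(I_h)=\Delta(W)$. This event depends on what happens inside $W$ only through $(Y_W,Y'_W,\Delta(W))$, and this triple is independent of the increments outside $W$.

Fix $u$. By Lemma~\ref{lem:laplace} and the continuity theorem for Laplace transforms,
\[\delta^{-1}\e[\Delta(W);(Y_W,Y'_W)\in\cdot\,]\,\D l\longrightarrow\p((Y_W,Y_W')\in\cdot\,)\,\D l\qquad\text{vaguely},\]
and the part where $\Delta(W)>\kappa$ is negligible for every $\kappa>0$. Let $V^W$ consist of $u$ and of the range and total increment of the path with the increments in $W$ deleted. Fatou's lemma and the uniqueness of $G$ give
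\begin{multline}\label{window}\liminf_{h\downarrow0}\iint\Big(\int_{\{G\in W\subset I_h\}}\Phi(V_h^W)\D\mathbb Q_h\Big)\chi(l)\D l\,\D u\\ \ge\iint\e[\Phi(V^W);G\in W\subset I]\,\chi(l)\D l\,\D u.\end{multline}
Letting $\ep\downarrow0$ proves the proposition for functions of $G$ alone.

\emph{Inside the window.} The distance between $V$ and $V^W$ is controlled by $\ep$ and the oscillation $\omega_\ep$ of $X$ on $[G-\ep,G+\ep]$. Under $\p$ we have $\omega_\ep\to0$ a.s. In view of \eqref{window}, it remains to show that
\[\lim_{\ep\downarrow0}\limsup_{h\downarrow0}\mathbb Q_h(\omega_\ep>4\eta)=0,\qquad\eta>0.\]
Write $I_h=[s,t]$. Let $\sigma_0=s$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $X$ has moved by more than $\eta$. The mean number of $\sigma_i\le t$ is bounded. If the oscillation on $[G-\ep,G]$ exceeds $2\eta$, then $\sigma_i\le G\le\sigma_i+\ep$ for some $i$. As in Lemma~\ref{lem:basic}(c), this event has $\mathbb Q_h$-measure at most
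\[\mathbb Q_h(G\ge t-\ep')+\frac{C_\eta}\delta\sup_{u\le t-\ep'}\e\big[\Delta([u,t])+O_u;\,G_{[u,t]}\le u+\ep\big],\]
where $G_{[u,t]}$ is the time of the supremum on $[u,t]$. Apply the result for $G$ to the first term and to $\Delta([u,t])$. It holds for every convergent sequence of intervals, hence uniformly in $u$. Apply Lemma~\ref{lem:basic}(d) to $O_u$, with $F=\sup_{[u,t]}Z-\sup_{[u,u+\ep]}Z$. The bound then vanishes as $h$, $\ep$ and $\ep'$ tend to zero in this order. The interval $[G,G+\ep]$ is treated by time reversal.
\end{proof}

\section{The path near its extreme point}\label{sec:cap}
From now on $I=[0,1]$, and we write $\Delta(\theta)$ for $\Delta(I)$. Let $k(\theta)\in K$ be a measurable choice of a point maximizing $\theta\cdot x$. The \emph{depth} of $x\in K$ is $\theta\cdot(k(\theta)-x)$, and the \emph{cap} $K_\theta(w)$ consists of the points of depth at most $w$. In this section $d\ge2$, and $\D\theta$ is the uniform law on the sphere.

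\subsection{The size of a cap}
A cap of depth $w$ of a ball has diameter of order $\sqrt w$. The caps of a L\'evy path are much smaller.

\begin{lemma}\label{lem:cap}
For $0<4w\le\ell\le1$ it holds that
\[\int\p(\diam K_\theta(w)>\ell)\,\D\theta\le C\frac w\ell\log\frac1w.\]
For almost every $\theta$, almost surely, $|k(\theta')-k(\theta)|\le|\theta'-\theta|^2$ for all $\theta'$ near $\theta$.
\end{lemma}
\begin{proof}
Let $K'=\{X_{i/N}:0\le i\le N\}$ with $N=\lceil w^{-6}\rceil$. By Lemma~\ref{lem:basic}(b) for the regular grid, $K$ is within distance $w$ of $K'$ except with probability $Cw^2$. Then $\diam K_\theta(w)>\ell$ implies $\diam K'_\theta(2w)>\ell/2$.

Let $e$ be a coordinate vector. If $r\mapsto H_{K'}(\theta+re)$ is affine on $[-s,s]$, then the $e$-coordinate of each point of $K'_\theta(2w)$ is within $2w/s$ of the slope. So a cap of diameter greater than $\ell/2$ forces, for some $e$, a kink of $H_{K'}$ on the line $\theta+\R e$ within distance $Cw/\ell$ of $\theta$. The same holds at $c\theta$ for $0<c\le1$.

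The number of kinks on a line is at most the number of vertices of the convex hull of a planar random walk with $N$ steps. By Baxter's theorem~\cite{Ba}, this number has mean $2\sum_{i\le N}1/i$ when the steps have a density. Adding a small Gaussian noise and using Fatou's lemma shows that this is an upper bound in general. Integration over the unit ball, line by line, gives the first claim.

Put $w_j=\exp(-(6/5)^j)$, so that $w_{j+1}^{2/3}=w_j^{4/5}$. Apply the first claim with $w=w_j$ and $\ell=w_j^{4/5}$. By the Borel--Cantelli lemma, for almost every $\theta$, almost surely, $\diam K_\theta(w)\le w^{2/3}$ for all small $w$. The depth $\xi$ of $k(\theta')$ then satisfies
\[\xi\le|\theta'-\theta|\,|k(\theta')-k(\theta)|\le|\theta'-\theta|\,\xi^{2/3}\]
for $\theta'$ near $\theta$, and the second claim follows.
\end{proof}

\subsection{Caps under the weighted law}
Proposition~\ref{prop:mix} does not transfer Lemma~\ref{lem:cap} to the weighted law, because all small scales must be controlled at once. The next bound is uniform in $h$.

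\begin{lemma}\label{lem:wcap}
Let $\Lambda=\log(1/w)$. For all small $w$ and $h$ it holds that
\[\int\e\big[\Delta(\theta)\wedge w;\,\diam K_\theta(w)>w^{4/5}\big]\D\theta\le C\rho\,\frac{\log\Lambda}\Lambda.\]
\end{lemma}
\begin{proof}
Fix a rough $\theta$ and let $B$ be the event in the statement. Put $w'=5\Lambda^2w$ and $B'=\{\diam K_\theta(w')>w^{4/5}/2\}$. By Lemma~\ref{lem:cap},
\begin{equation}\label{Bprime}\int\p(B')\D\theta\le C\Lambda^3w^{1/5}.\end{equation}

\emph{The time scale.} Call a jump big if its norm exceeds $w$, and let $X'$ be $X$ with the big jumps removed. Put
\[\Pi_0=w^{-2}\Big(\operatorname{tr}\Sigma+\int(|x|^2\wedge w^2)\nu(\D x)\Big),\qquad\Pi=\Pi_0+|\e X'_1|/w.\]
For small $w$ we have $1\le\Pi\le Cw^{-2}$. By Pruitt's bound~\cite{Pr}, the mean exit time of $X$ from the ball of radius $w$ is at most $C/\Pi$. Subadditivity and \eqref{kac} give
\[w/2\le\e\sup_{t\le2C/\Pi}|X_t|\le C\rho\,(1+1/(h\Pi)).\]
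If $h\Pi>1$, then $w\le C\rho$ and the lemma follows from \eqref{Bprime}. So assume $h\Pi\le1$. Then $wh\Pi\le C\rho$. Moreover $\e|X'_t|\le e\,\e|X_t|$ for $t\le h$, because there is no big jump before $h$ with probability at least $1/e$.

Cut $[0,1]$ into $\lceil\Pi\rceil$ blocks $I_j$ of equal length $\tau$. The number $N_j$ of big jumps in $I_j$ is Poisson with mean at most one. Over a block, $X'/w$ has jumps, mean and variance bounded by one, so its oscillation has uniformly exponential tails. Call $I_j$ \emph{typical} if $N_j\le\Lambda^2$ and $X'$ oscillates by at most $\Lambda^2w$ on $I_j$.

If $G$ lies in an atypical block, then at least half of the jumps, or half of the oscillation, occurs on one side of $G$. By Lemma~\ref{lem:basic}(c), such blocks contribute at most $C\rho w^{-2}e^{-c\Lambda^2}\le C\rho w$ in total.

\emph{Resampling a block.} Let $\mathcal G_j$ be generated by the increments of $X$ outside $I_j$ and by the ordered list of the big jumps in $I_j$, without their times. These times cut $I_j$ into $N_j+1$ pieces. For each piece, add the error $\Delta$ and the two end oscillations $O$, all computed from $X'$ on that piece. Let $E_j$ be the total, increased by $w$ if some piece contains no epoch. Then $\Delta(\theta)\wedge w\le E_j$ on $\{G\in I_j\}$.

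Given $\mathcal G_j$, the jump times form a uniform sample from $I_j$.By \eqref{gap}, some piece contains no epoch with conditional probability at most $C(N_j+1)^2h/\tau$. Together with Lemma~\ref{lem:basic}(a) for $X'$ this gives
\begin{equation}\label{Ej}\e[E_j\mid\mathcal G_j]\le C(N_j+1)^2(\rho+wh/\tau)\le C(N_j+1)^2\rho.\end{equation}

Let $\mathcal O_j$ be the time in $I_j$ that the path spends in $K_\theta(w')$, and let $\mathcal O=\sum_j\mathcal O_j$. Suppose that $B$ holds, $G\in I_j$ and $I_j$ is typical. Take a second path, conditionally independent of $X$ given $\mathcal G_j$ and with the same conditional law. With conditional probability at least $1/2$, its block $I_j$ is typical and all its pieces are longer than $\tau\Lambda^{-5}$. In that case the two ranges are within distance $2\Lambda^2w$ of each other, and so are any two points of corresponding pieces. Hence the second path satisfies $B'$ and has $\mathcal O_j\ge\tau\Lambda^{-5}$. This proves that
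\[\mathbf 1\{B,\ G\in I_j,\ I_j\text{ typical}\}\le2\Lambda^5\tau^{-1}\,\e[\mathcal O_j\mathbf 1_{B'}\mid\mathcal G_j]\,\mathbf 1\{N_j\le\Lambda^2\}.\]
Multiply by $E_j$, use \eqref{Ej} and sum over $j$ to obtain
\begin{equation}\label{resample}\e[\Delta(\theta)\wedge w;B]\le C\rho\big(w+\Lambda^9\tau^{-1}(\e\mathcal O^2)^{1/2}\,\p(B')^{1/2}\big).\end{equation}

\emph{The time spent in a cap.} Put
\[g_+(t)=\e e^{-\Zb_t/w'},\quad g_-(t)=\e e^{-(\Zb_t-Z_t)/w'},\quad g(t)=\e e^{-(2\Zb_t-Z_t)/w'}.\]
Splitting the path at two visits to the cap gives $\e\mathcal O^2\le2e^4(g_-*g*g_+)(1)$. By \eqref{WH} we have $(g_+*g_-)(t)=\int_0^tg$. Therefore, using \eqref{WH} with $q=1$,
\[(\e\mathcal O^2)^{1/2}\le C\int_0^1g(t)\D t\le C\tau e^{J(\theta)},\qquad J(\theta)=\int_\tau^1\e e^{-|Z_t|/w'}\frac{\D t}t.\]

We claim that $\int J(\theta)\D\theta\le C\log\Lambda$. Note that $\int e^{-|\theta\cdot x|/w'}\D\theta\le Cw'/|x|$ and $\log(1/\tau)\le C\Lambda$. So, with $R=5\Lambda^3$, it suffices to show that
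\[\int_\tau^1\p(|X_t|\le Rw)\frac{\D t}t\le C\log R.\]
The concentration inequality for infinitely divisible laws~\cite[Ch.~III]{Pe}, applied to a suitable coordinate, bounds the probability by $CR(t\Pi_0)^{-1/2}$. This settles the range $t\ge R^2/\Pi_0$. If $4R/\Pi\le t\le1/\Pi_0$, then $|\e X'_t|\ge2Rw$, and the probability is at most $t\Pi_0$ by Chebyshev's inequality and the bound on the rate of big jumps. The remaining values of $t$ have logarithmic measure at most $C\log R$. This proves the claim.

\emph{Conclusion.} The directions with $J(\theta)>\Lambda/100$ have measure at most $C\log\Lambda/\Lambda$, and for them we use $\e\Delta(\theta)\le C\rho$. By \eqref{Bprime} and \eqref{resample}, the other directions contribute at most $C\rho\Lambda^{11}w^{9/100}$.
\end{proof}

Let $V_\theta(L,\eta)$ be the event that some $x\in K$ with $0<|x-k(\theta)|\le\eta$ has depth at most $L|x-k(\theta)|^2$. Outside this event, the path near its extreme point stays inside a paraboloid.

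\begin{prop}\label{prop:parab}
For every $L\ge1$ it holds that
\[\lim_{\eta\downarrow0}\limsup_{h\downarrow0}\frac1\rho\int\e[\Delta(\theta);V_\theta(L,\eta)]\,\D\theta=0.\]
\end{prop}
\begin{proof}
Recall that $w_j=\exp(-(6/5)^j)$. Take $j_0$ large, then $\ep$ small, and then $\eta$ with $L\eta^2<w_{j_0}\wedge L^{-3}$. Call $\theta$ \emph{good} if $0<\Delta(\theta)\le\ep$, $\diam K\le\ep^{-1/4}$ and
\[\diam K_\theta(w)\le w^{2/3}\qquad\text{for all }w\in[\Delta(\theta),w_{j_0}].\]
If the last condition fails, then $\Delta(\theta)\le w_j$ and $\diam K_\theta(w_j)>w_j^{4/5}$ for some $j\ge j_0$. By Lemma~\ref{lem:wcap} this contributes at most $C\rho\sum_{j\ge j_0}j(5/6)^j$. By Lemma~\ref{lem:basic}(b) and (c), failure of the other conditions contributes at most $O(h)+C\rho\,\p(\diam K>\ep^{-1/4}/2)$.

The good directions are handled path by path. Suppose that $\theta$ is good and that $x$ realizes $V_\theta(L,\eta)$, with depth $\xi$. If $\xi\ge\Delta(\theta)$, then $\xi\le L\xi^{4/3}$, which contradicts the choice of $\eta$. Hence $\xi<\Delta(\theta)$ and $|x-k(\theta)|\le\Delta(\theta)^{2/3}$.

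Extend $\Delta$ to $\R^d$ by homogeneity and fix a coordinate vector $e$. Let $E$ be the set of vectors with $1\le|\theta|\le2$ whose direction is good and admits such a point $x$ with
\[\ell:=|e\cdot(x-k(\theta))|\ge|x-k(\theta)|/\sqrt d.\]
Fix a line parallel to $e$, and let the measure $\mu$ be the second derivative of $H_K$ along it. For $\theta\in E$ on this line put $s=4Ld\ell$. For one choice of sign,
\[H_K(\theta\pm se)\ge(\theta\pm se)\cdot x\ge(\theta\pm se)\cdot k(\theta)+s\ell/2.\]
Consequently
\begin{equation}\label{maximal}\mu([\theta-se,\theta+se])\ge\frac s{8Ld},\qquad 0<s\le CL\Delta(\theta)^{2/3}.\end{equation}

Let $I_\theta$ be the segment of the line with centre $\theta$ and half-length $\Delta(\theta)^{1/2}$. Let $\theta'$ belong to the doubled segment $2I_\theta$. A point of depth $\xi>2\Delta(\theta)$ lies at least $\xi/2$ below the highest observed point. Its distance from that point is at most $\xi^{2/3}$ if $\xi\le w_{j_0}$, and at most $\ep^{-1/4}$ otherwise. In both cases it remains lower in the direction $\theta'$. So the maximizers of $\theta'\cdot x$ over $K$ and over $\Kh$ lie in the cap of depth $2\Delta(\theta)$. It follows that
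\[\mu(2I_\theta)\le C\Delta(\theta)^{2/3},\qquad|\Delta(\theta')-\Delta(\theta)|\le C\Delta(\theta)^{7/6}\le\Delta(\theta)/2.\]

By \eqref{maximal} and the weak-type maximal inequality,
\[|E\cap I_\theta|\le CL\mu(2I_\theta)\le CL\ep^{1/6}|I_\theta|.\]
Since $\Delta$ is constant on $I_\theta$ up to a bounded factor, $\int_{E\cap I_\theta}\Delta\le CL\ep^{1/6}\int_{I_\theta}\Delta$. Cover the part of $E$ on the line by such segments with bounded overlap, integrate over the lines and sum over $e$. We find that the good directions contribute at most $CL\ep^{1/6}\rho$. It remains to let $h\downarrow0$, $\ep\downarrow0$ and $j_0\to\infty$.
\end{proof}

\section{Exit from convex sets}\label{sec:convex}
We use the following facts about convex sets, see~\cite[Ch.~2 and 4]{Sch}. At $S$-almost every $z\in\partial D$, the normal $n$ is differentiable and $D$ contains a ball touching $\partial D$ at $z$. The points of a convex set having two linearly independent normals form a set of $(d-1)$-dimensional measure zero. Finally, write points outside $D$ as $z+r\theta$, where $z$ is the nearest point of $D$ and $r>0$. By the local Steiner formula, Lebesgue measure becomes
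\begin{equation}\label{steiner}\sum_{j=1}^dr^{j-1}\D r\,\Theta_j(\D z,\D\theta),\end{equation}
where the $\Theta_j$ are finite measures and $\Theta_1$ is the image of $S$ under $z\mapsto(z,n(z))$.

\subsection{The general formula}
We make the following assumption.
\begin{itemize}
\item[(A)] Almost every point of $\partial D$ is either interior to a flat facet or has positive Gauss curvature.
\end{itemize}
It holds for intervals, polytopes, ellipsoids, $\ell^p$-balls, all bodies with real-analytic boundary, and finite intersections of these. For $z\in\partial D$ put $y(z)=z-k(n(z))$. This is the starting point that places the extreme point of the path in the direction $n(z)$ at $z$. Define
\[\Gamma(z)=\e\big[f(y(z),y(z)+X_1);\ y(z)+K\subset D\big].\]

\begin{theorem}\label{thm}
Let $X$ be a L\'evy process in $\R^d$ of unbounded variation with $\e|X_1|<\infty$. Suppose that $D$ satisfies {\rm(A)}, or that the law of $X$ is rotation invariant. Then, as $h\downarrow0$,
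\begin{equation}\label{main}\widehat v(D)=v(D)+\int_{\partial D}\delta_h(n(z))\,\Gamma(z)\,S(\D z)+o(\rho_h).\end{equation}
\end{theorem}

We show in Section~\ref{sec:stable} that $\int\delta_h(n)\D S$ is of exact order $\rho_h$.

\begin{remark}\label{rem:moment}
Large jumps merely kill the process. If a jump of norm greater than $\diam D+2$ occurs, then the path leaves $D$, and so do the observations unless $\Delta^*>1$. The proof of Lemma~\ref{lem:basic}(b) shows that $\p(\Delta^*>1)=O(h)$ for every L\'evy process. Removing these jumps therefore multiplies $v$, $\widehat v$ and $\Gamma$ by a common constant, up to $O(h)$. Hence \emph{the theorem holds without any moment condition}, with $\delta_h$ and $\rho_h$ computed from the truncated process.

If $\e|X_1|<\infty$, conditioning on the removed jumps shows that the truncation changes $m_\theta$ by a function of bounded variation on $[0,1]$, uniformly in $\theta$. So $\delta_h$ changes only by $O(h)$, and the same is clear for $\rho_h$. We may thus assume bounded jumps in all proofs of this section.
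\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm}]
We may take $f\ge0$. Put $\varphi(x)=f(x,x+X_1)$ and
\[D_K=\{x:x+K\subset D\},\qquad\mathcal F=D_{\Kh}\setminus D_K.\]
Then $\widehat v(D)-v(D)=\e\int_{\mathcal F}\varphi$.

\emph{Upper bound.} Suppose that $\Delta^*\le\ep\le1$, and let $K'$ be a finite set with $\Kh\subset K'\subset K$. For each $\theta$ choose a maximizer $k'(\theta)$ in $K'$. Let $x\in D_{\Kh}\setminus D_{K'}$, and let $r>0$ and $\theta$ be the distance and the direction from $D$ of a farthest point of $x+K'$. Then $H_{x+K'}(\theta)=H_D(\theta)+r$. So $x+k'(\theta)$ is also a farthest point, and it has the form $z+r\theta$. Since $x+\Kh\subset D$, we have $r\le\Delta(\theta)$.

Thus $D_{\Kh}\setminus D_{K'}$ is covered by the image of $\{z+r\theta:r\le\Delta(\theta)\}$ under the piecewise translation $z+r\theta\mapsto z+r\theta-k'(\theta)$. Use \eqref{steiner} and let $K'$ increase to a dense subset of $K$. This gives
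\begin{equation}\label{upper}\int_{\mathcal F}\varphi\le\int_{\partial D}\Delta(n(z))\,\varphi_\ep(z)\,S(\D z)+\|f\|_\infty\sum_{j\ge2}\int\Delta(\theta)^2\,\D\Theta_j.\end{equation}
Here $\varphi_\ep(z)$ is the supremum of $\varphi(x)$ over those $x$ for which $x+K$ is within distance $\ep$ of $D$ and $\dist(z-x,K_{n(z)}(\ep))\le\ep$, with $\sup\emptyset=0$.

The function $\varphi_\ep(z)$ is upper semicontinuous in $(K,X_1)$. For rough $n(z)$ the maximizer is unique, so $\e\varphi_\ep(z)\downarrow\Gamma(z)$ as $\ep\downarrow0$. The last term in \eqref{upper} has mean $o(\rho)$, and $\p(\Delta^*>\ep)=O(h)$. Proposition~\ref{prop:mix} and bounded convergence in $z$ now give `$\le$' in \eqref{main}. As usual, the directions that are not rough are negligible.

\emph{A parametrization.} By the area formula, the normals of the points of positive curvature have an absolutely continuous distribution under $S$. On the interior of a facet, $k\circ n$ is constant. Hence, by (A) and Lemma~\ref{lem:cap}, almost surely $k\circ n$ has derivative zero at almost every $z$. For rotation invariant $X$ this holds without (A), because the results of Section~\ref{sec:cap} are then valid for each single $\theta$.

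Let $A$ be the set of those $z$ at which $n$ is differentiable, $k\circ n$ has derivative zero, $n(z)$ is rough and $y(z)\in D_K$. For $z\in A$, the vector $n(z)$ is an outer normal of the convex set $D_K$ at $y(z)$. So for $r>0$ the point $y(z)+rn(z)$ determines its projection $y(z)$ onto $D_K$, then $n(z)$, and then $z$. The map $(z,r)\mapsto y(z)+rn(z)$ is therefore injective on $A\times(0,\infty)$, and its Jacobian is $\det(\mathrm{Id}+r\nabla n)\ge1$. The area formula applies to maps differentiable on a set~\cite[3.1.8 and 3.2.20]{Fe}, and gives
\begin{equation}\label{lower}\int\psi(x)\,\D x\ge\int_A\int_0^\infty\psi(y(z)+rn(z))\,\D r\,S(\D z),\qquad\psi\ge0.\end{equation}

Likewise, $z\mapsto y(z)$ has Jacobian one. So for almost every $z\in A$ the only possible unit normals of $D_K$ at $y(z)$ are $\pm n(z)$. Any normal of $D$ at a point of $y(z)+K$ is such a normal. A contact with normal $-n(z)$ would mean that $K$ and $D$ have the same width in this direction, which has probability zero. As $k(n(z))$ is the unique maximizer, we conclude that, almost surely, for almost every $z\in A$,
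\begin{equation}\label{single}(y(z)+K)\cap\partial D=\{z\}.\end{equation}
For these $z$, the point $y(z)-rn(z)$ is interior to $D_K$ for small $r>0$. Hence $n(z)$ is the only unit normal of $D_K$ at $y(z)$.

\emph{Lower bound.} Fix $z$ with rough normal $\theta$, and write $k=k(\theta)$ and $\Delta=\Delta(\theta)$. Suppose that $D$ contains a ball of radius $1/(2L)$ touching at $z$, where $L\ge1$. Then $z+u\in D$ whenever $\theta\cdot u\le-L|u|^2$.

For $\ep,\eta,\kappa\in(0,1)$, let $\mathcal E$ be the event that $\dist(z+x-k,D^c)>\kappa$ for all $x\in K$ with $|x-k|\ge\eta$. Suppose that $\mathcal E$ holds, that $\Delta\le\kappa$, and that $V_\theta(L/\ep,\eta)$ fails. Then $y(z)\in D_K$. We claim that
\[y(z)+r\theta\in\mathcal F\qquad\text{for }0<r\le(1-\ep)\Delta.\]
Indeed, the point $k$ is moved outside $D$. Observed points at distance at least $\eta$ from $k$ stay in $D$ because of $\mathcal E$. Any other observed point $x$ has depth $\xi\ge\Delta$, so $u=x-k+r\theta$ satisfies
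\[\theta\cdot u\le-\ep\xi\le-L|x-k|^2\le-L|u|^2.\]
If $z$ is interior to a facet and $\eta$ is small enough, the same conclusions hold without the condition on $V_\theta$.

By \eqref{lower}, the contribution of $z$ to $\e\int_{\mathcal F}\varphi$ is therefore at least
\[(1-\ep)\,\e\Big[\Delta\min_{0\le r\le\kappa}\varphi(y(z)+r\theta);\,\mathcal E\Big]-C\,\e[\Delta;V_\theta(L/\ep,\eta)]-O(h),\]
where the middle term is absent on facets. The factor multiplying $\Delta$ in the first term is lower semicontinuous at every $(K,X_1)$ with a unique maximizer, so Proposition~\ref{prop:mix} applies to it. By \eqref{single}, for almost every $z$ its mean tends to a limit of at least $\Gamma(z)$ as $\kappa\downarrow0$.

The middle term is bounded by $C\rho$. Hence Proposition~\ref{prop:parab} remains true with $\D\theta$ replaced by any finite absolutely continuous measure. Integrate over the points $z$ that admit a ball of the given radius. Letting $h$, $\kappa$, $\eta$, $\ep$ and $1/L$ tend to zero, in this order, gives `$\ge$' in \eqref{main}.
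\end{proof}

\begin{remark}
For $X$ of bounded variation, \eqref{upper} still shows that $\widehat v(D)-v(D)=O(h)$. This is also the order of the probability of jumping far out of $D$ and back within one gap, so a pure boundary formula cannot be expected in general. We do not treat non-convex sets, and we do not know whether (A) can be dropped for every $X$.
\end{remark}

\subsection{Enlarging the set}
The function $\Gamma$ is the derivative of $v$ with respect to the boundary. This turns Theorem~\ref{thm} into a relation between two exit problems.

\begin{cor}\label{cor}
In the setting of Theorem~\ref{thm}, let $\U_h\ni0$ be compact convex sets with $\sup_\theta|H_{\U_h}(\theta)-\delta_h(\theta)|=o(\rho_h)$. Then
\begin{equation}\label{shift}\widehat v(D)=v(D+\U_h)+o(\rho_h).\end{equation}
For Poisson observation one can always take the mean convex hull of $\{X_t:t\le T_1\}$, that is, the set with $H_{\U_h}(\theta)=\e\Zb_{T_1}$.
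\end{cor}
\begin{proof}
We show that $v(D+\U_h)-v(D)=\int H_{\U_h}(n)\,\Gamma\,\D S+o(\rho)$. The upper bound follows from the proof of \eqref{upper}, with $H_{\U_h}$ in place of $\Delta$.

For the lower bound, note that $x+K\subset D+\U_h$ whenever $x\in D_K+\U_h$. For almost every $z\in A$ the tangent cone of $D_K$ at $y(z)$ is a half-space. Since $\diam\U_h=O(\rho)$, for each $\ep>0$ and all small $h$ we get
\[y(z)+rn(z)\in D_K+\U_h\qquad\text{for }0<r\le H_{\U_h}(n(z))-\ep\rho.\]
Now use \eqref{lower} and bounded convergence.

In the Poisson case $a(t)=h(1-e^{-t/h})$. So \eqref{delta} and \eqref{kac} give $\delta_h(\theta)=\e\Zb_{T_1}-h\,m_\theta(\infty)$.
\end{proof}

\begin{remark}
For $d=1$, relation \eqref{shift} connects Poisson exit at both ends of an interval with the classical two-sided exit problem. Each end is moved by the mean of the corresponding Wiener--Hopf factor. In the exact identity of~\cite{AI} for this problem, one of the two passage times still depends on the Poisson epochs.
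\end{remark}

\subsection{A fixed starting point}
So far the starting point has been averaged, which is what allows arbitrary L\'evy measures. A little smoothing makes this unnecessary.

\begin{prop}\label{prop:point}
In the setting of Corollary~\ref{cor}, suppose that $\nu$ has a bounded density outside each neighbourhood of the origin, and that $\operatorname{Re}\Psi(\xi)\ge|\xi|^c$ for some $c>0$ and all large $|\xi|$. Then, for every interior point $x$ of $D$ and every continuous $g$,
\begin{multline*}\e_x[g(X_1);\,X_t\in D\text{ for all observed }t\le1]\\=\e_x[g(X_1);\,X_t\in D+\U_h\text{ for all }t\le1]+o(\rho_h).\end{multline*}
\end{prop}
\begin{proof}
All of the above applies equally to the time interval $[\ep,1]$, and $X_\ep$ has a bounded continuous density. So the claim holds when the constraints are imposed on $[\ep,1]$ only. We estimate the effect of $[0,\ep]$.

Let $\mathcal E_u$ be the event that $X$ leaves $D$ during $[u,1]$, while either it stays in $D+\U_h$ on this interval, or it is in $D$ at time $1$ and at all $T_i\in[u,1]$. Choose $r>0$ with $3r<\dist(x,D^c)$, and put $B=\{\sup_{t\le\ep}|X_t-x|>r\}$. It suffices to show that
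\[\p_x(B\cap(\mathcal E_0\cup\mathcal E_\ep))\le C\ep\rho+O(h).\]
Let $\sigma$ be a stopping time with values in $[0,1/2]\cup\{\infty\}$ and $\p_x(X_\sigma\in\D y,\sigma<\infty)\le b\,\D y$. By \eqref{upper} with $f=1$ and Lemma~\ref{lem:basic},
\begin{equation}\label{stop}\p_x(\mathcal E_\sigma,\sigma<\infty)\le Cb\rho+Ch\,\p_x(\sigma<\infty).\end{equation}

Let $X'$ be $X$ without the jumps of norm greater than $\eta$. By Fourier inversion, $X'_t$ has a density bounded by $Ct^{-d/c}$ for $t\le1$. For $\eta$ small enough, $X'$ moves by more than $r/2$ during a time $t$ with probability at most $Ct^{1+d/c}$. Consider the following stopping times, each set to $\infty$ if the event described does not occur. Here $t$ runs through the values $2^{-j}\ep$, $j\ge0$.
\begin{itemize}
\item The time of the first removed jump in $[0,\ep]$. The density of this jump gives $b\le C\ep$.
\item The time $t$, if $\sup_{s\le t}|X'_s-x|>r$. One half of $[0,t]$ carries a move of size $r/2$ and the other half supplies the density, so $b\le Ct$.
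\item The first $s\in[t,2t]$ with $|X'_s-X'_t|>r$. The density of $X'_t$ gives $b\le Ct$.
\end{itemize}
The first two cases show that $X_\ep$ has density at most $C\ep$ on $B$. So \eqref{stop} applies to $B\cap\mathcal E_\ep$. On $\mathcal E_0\setminus\mathcal E_\ep$ the path leaves $D$ before time $\ep$, and one of the listed times occurs no later than this exit. Summing \eqref{stop} over the list completes the proof.
\end{proof}

\section{The case of stable-like L\'evy processes}\label{sec:stable}
In the usual models the set $\U_h$ is explicit for every law of $\zeta$. We assume $\e|X_1|<\infty$.

\subsection{Preliminaries}
We first express the shift through the exponent $\Psi$. For $\operatorname{Re}z>0$ put $\lambda(z)=\log|z/(1-\e e^{-z\zeta})|$.

\begin{lemma}\label{lem:fourier}
Uniformly in $\theta$,
\[\delta_h(\theta)=\frac1{2\pi}\int_\R\lambda\big(h+h\Psi(s\theta)\big)\frac{\D s}{1+s^2}+O(h).\]
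Moreover, $\int_{\partial D}\delta_h(n)\D S\ge\rho_h/C$ for small $h$.
\end{lemma}
\begin{proof}
The function $g_{1,1}(x)-2x^+$ is $C^2$ and has bounded derivatives up to order three. As in the proof of Lemma~\ref{lem:laplace}, the left-hand side of \eqref{defect} with $q=\beta=\gamma=1$ therefore equals $2\delta_h(\theta)+O(h)$. This step needs only a first moment. Now insert
\[\e g_{1,1}(Z_t)=\frac1\pi\int_\R\frac{1-e^{-t\Psi(s\theta)}}{1+s^2}\,\D s,\qquad \frac{\D a(t)}t=\frac{\D t}t-\sum_i\frac{\p(T_i\in\D t)}i.\]
The real part of the integral over $t$ is $\lambda(h+h\Psi(s\theta))-\lambda(h)$, and $\lambda(h)=O(h)$. This proves the formula.

Next, $(1-\e e^{-z\zeta})/z$ is the transform of a law with a uniform component, and its modulus is at most $2/|z|$. Hence $\lambda(z)\ge c\log|1+z|$ for some $c>0$. In the Poisson case $\lambda(z)=\log|1+z|$. Comparing with that case gives
\[\delta_h(\theta)\ge c'\int_0^h\e|\theta\cdot X_t|\frac{\D t}t-Ch.\]
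It remains to note that $\int|n\cdot x|\D S\ge|x|/C$.
\end{proof}

\subsection{Index greater than one}
Suppose that $\e|X_t|$ is regularly varying at zero with index $1/\alpha$, where $\alpha\in(1,2]$, and that $\e(\theta\cdot X_t)^+/\e|X_t|$ converges for each $\theta$. Rescale time by $h$ in \eqref{delta}. The integral is controlled near zero by Karamata's theorem, and near infinity by the monotonicity of $m_\theta$. We obtain, uniformly in $\theta$,
\[\delta_h(\theta)=c_\alpha\,\e(\theta\cdot X_h)^++o(\rho_h),\qquad c_\alpha=\Big(1-\frac1\alpha\Big)\int_0^\infty a_1(t)\,t^{1/\alpha-2}\D t,\]
where $a_1$ is the mean age for $h=1$. The main term is a support function, so Corollary~\ref{cor} applies. In terms of Euler's and Riemann's functions,
\[c_\alpha=\Gamma_{\rm E}(1/\alpha)\ \text{ for Poisson observation},\qquad c_\alpha=-\zeta_{\rm R}(1-1/\alpha)\ \text{ for the grid}.\]
This covers all strictly stable processes with $\alpha>1$, whatever their spectral measure. For the grid and a single barrier on the line, the corresponding asymptotics are those of~\cite{BI}.

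If $\Sigma\ne0$, then $\e(\theta\cdot X_h)^+=\sqrt{h\,\theta\cdot\Sigma\theta/(2\pi)}+o(\sqrt h)$ for any L\'evy measure. For the grid, $\U_h$ is then the ellipsoid with support function $0.5826\ldots\sqrt{h\,\theta\cdot\Sigma\theta}$. So the correction of~\cite{BGK,GM} remains valid in the presence of arbitrary jumps. For Poisson observation the constant is $1/\sqrt2$.

\subsection{Normal inverse Gaussian processes}
Here $\Psi(\xi)=\sqrt{\xi\cdot Q\xi}-ib\cdot\xi+O(1)$ for a positive definite matrix $Q$ and a vector $b$. The small-time limit has index one, which is excluded in~\cite{BI}. As $z\to0$ we have $\lambda(z)=\frac12\e\zeta^2\operatorname{Re}z+o(|z|)$. Lemma~\ref{lem:fourier} therefore gives
\[\delta_h(\theta)\sim\frac{\e\zeta^2}{2\pi}\sqrt{\theta\cdot Q\theta}\;h\log\frac1h,\]
uniformly in $\theta$. Thus $\U_h$ is again an ellipsoid, and Proposition~\ref{prop:point} applies at every interior starting point. For these processes, Poisson observation moves the boundary twice as far as equidistant observation with the same frequency.

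\end{document}
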